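\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of limit theorems for Bessel and Dunkl processes]
{A short proof of the free limit theorems for Bessel and Dunkl processes of large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voit and Woerner proved that the empirical distributions of $N$-dimensional Bessel processes of
types A and B converge almost surely for $N\to\infty$ to free convolutions involving semicircle and
Marchenko-Pastur laws. They also described the non-symmetric limits for Dunkl processes of type B.
We derive all these limit theorems, including the frozen cases, from one identity for the resolvent
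and one nonnegative supermartingale. The proof needs no moments, no tightness on path space, and
no prior theory of the limiting equations. It applies to all weakly convergent starting
distributions and yields convergence locally uniformly in time.
\end{abstract}

\maketitle

\section{Introduction}

Multivariate Bessel processes of types A and B are models for $N$ repelling particles of
Calogero-Moser-Sutherland type on $\mathbb R$ and $[0,\infty[$. In the associated Dunkl processes
the particles also perform random reflections; see \cite{RV, CGY}. Voit and Woerner \cite{VW}
determined the limits of the empirical distributions of these processes for $N\to\infty$.
They derive recurrences for the moments of the frozen processes and turn them into PDEs for
Stieltjes and R-transforms. They then control the random processes by an induction over symmetric
monomials and by Burkholder-Davis-Gundy estimates. These steps are carried out for each type of
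process. In this paper we give one short proof for all types.

For Bessel processes, other proofs are available. The classical one shows that the measure-valued
processes are tight, that their limit points solve a nonlinear equation, and that this equation has
only one solution; see \cite{Ch, RS, CL} and Section 4.3 of \cite{AGZ} for type A. For type B see
\cite{CG, Ka}, and for more general diffusions \cite{Ma}. Viscosity solutions are used in
\cite{BDLL}. The frozen cases are also accessible through finite free convolutions; see
\cite{Fu, CM, NTW}. For Dunkl processes of type B we know of no proof besides that in \cite{VW}.

We first fix the notation. For $\alpha\in\mathbb R^N$ with $|\alpha|^2=2$ let
$\sigma_\alpha x:=x-(\alpha\cdot x)\alpha$ and
\begin{equation}\label{def-D}
D_\alpha u(x):=\frac{\alpha\cdot\nabla u(x)}{\alpha\cdot x}
+\frac{u(\sigma_\alpha x)-u(x)}{(\alpha\cdot x)^2}.
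\end{equation}
For $\beta\in\,]0,\infty]$ and $\nu\ge0$, the renormalized Dunkl processes of types $A_{N-1}$ and
$B_N$ are the Feller processes on $\mathbb R^N$ with c\`adl\`ag paths and generators
\begin{align*}
\mathcal L^A&:=\frac1{2\beta}\Delta+\sum_{i<j}D_{e_i-e_j},\\
\mathcal L^B&:=\frac1{2\beta}\Delta+\sum_{i<j}\bigl(D_{e_i-e_j}+D_{e_i+e_j}\bigr)
+\nu\sum_{i=1}^N D_{\sqrt2e_i}.
\end{align*}
The renormalized Bessel processes live on the chambers $\{x_1\ge\ldots\ge x_N\}$ and
$\{x_1\ge\ldots\ge x_N\ge0\}$. Their generators are the restrictions of $\mathcal L^A$ and
$\mathcal L^B$ to the functions which are invariant under the reflections involved.
For $\beta\ge1/2$ (and $\nu\beta\ge1/2$ for type B) they are, by \cite{GM}, the solutions of
\begin{align}
dX_t^i&=\frac{dB_t^i}{\sqrt\beta}+\sum_{j\ne i}\frac{dt}{X_t^i-X_t^j},\label{SDE-A}\\
dX_t^i&=\frac{dB_t^i}{\sqrt\beta}
+\Bigl(\sum_{j\ne i}\frac{2X_t^i}{(X_t^i)^2-(X_t^j)^2}+\frac{\nu}{X_t^i}\Bigr)dt\label{SDE-B}
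\end{align}
respectively. In the frozen case $\beta=\infty$ these equations are ODEs; see \cite{VW2}.
The multiplicity $k$ of type A in \cite{VW} is our $\beta$. The factor $2$ in (\ref{SDE-B}) agrees
with the generators and with Section 4 of \cite{VW}, although it is missing in some of the equations
displayed there.

Throughout, we consider one process $(X_t)_{t\ge0}$ with deterministic start for each $N\ge2$.
These processes are defined on a common probability space and may depend on each other in any way.
The parameters may vary with $N$, subject to
$$\inf_N\beta(N)>0,\qquad \nu_0:=\lim_{N\to\infty}\nu(N)/N\in[0,\infty[.$$
For $y\in\mathbb R^N$ let $\mu[y]:=\frac1N\sum_i\delta_{y_i}$. For a finite measure $\rho$ on
$\mathbb R$ with reflection $\rho^*$ let $\rho_{even}:=(\rho+\rho^*)/2$ and
$\rho_{odd}:=(\rho-\rho^*)/2$. The images of $\rho$ under $x\mapsto x^2$ and $x\mapsto\sqrt x$ are
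written $\rho^2$ and $\sqrt\rho$. The Stieltjes transform is
$$G_\rho(z):=\int\frac{d\rho(x)}{z-x}\qquad(z\in\mathbb C\setminus\mathbb R),$$
and $H$ is the open upper half plane. The semicircle law $\mu_{sc,2\sqrt t}$ and the
Marchenko-Pastur law $\mu_{MP,c,t}$ are the probability measures with the R-transforms
$q\mapsto tq$ and $q\mapsto ct/(1-tq)$. Uniform convergence of probability measures refers to the
L\'evy metric.

We now state the results.

\begin{theorem}\label{thm-A}
Consider Bessel processes of type A such that $\mu[X_0/\sqrt N]$ tends weakly to some
$\mu\in M^1(\mathbb R)$. Then, almost surely and locally uniformly in $t\ge0$,
$$\mu[X_t/\sqrt N]\longrightarrow\mu_{sc,2\sqrt t}\boxplus\mu.$$
\end{theorem}

\begin{theorem}\label{thm-B}
Consider Bessel processes of type B such that $\mu[X_0/\sqrt{2N}]$ tends weakly to some
$\mu\in M^1([0,\infty[)$. Then, almost surely and locally uniformly in $t\ge0$,
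$$\mu[X_t/\sqrt{2N}]\longrightarrow
\sqrt{\mu_{MP,\nu_0,t}\boxplus(\mu_{sc,2\sqrt t}\boxplus\mu_{even})^2}.$$
\end{theorem}

\begin{theorem}\label{thm-D}
Consider Dunkl processes of type B such that $\mu[X_0/\sqrt N]$ tends weakly to some
$\mu\in M^1(\mathbb R)$. Then, almost surely and locally uniformly in $t\ge0$, the measures
$\mu[X_t/\sqrt N]$ tend to $\mu_t$, where $(\mu_t)_{t\ge0}$ is the unique family in
$M^1(\mathbb R)$ with $\mu_0=\mu$ for which the Stieltjes transforms $G^{even}(t,z)$ and
$G^{odd}(t,z)$ of $\mu_{t,even}$ and $\mu_{t,odd}$ are $C^1$-solutions of
\begin{equation}\label{pde-intro}
\begin{split}
\partial_tG^{even}&=-\Bigl(\frac{\nu_0}z+2G^{even}\Bigr)\partial_zG^{even}
+\frac{\nu_0}{z^2}\,G^{even},\\
\partial_tG^{odd}&=-\Bigl(\frac{\nu_0}z+2G^{even}\Bigr)\partial_zG^{odd}
\end{split}
\end{equation}
on $[0,\infty[\times H$. The even parts are determined by
$$\mu_t^2=\mu_{MP,\nu_0,2t}\boxplus(\mu_{sc,2\sqrt{2t}}\boxplus\mu_{even})^2.$$
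\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{VW}, their general forms 2.10, 3.5, 4.8 and 5.2,
and Theorem 8.5 there; the numbers refer to the arXiv version of September 2020. In \cite{VW} the
moments of $\mu$ satisfy a growth condition, and the proofs use that the initial moments converge.
We need neither assumption. For type A such extensions are known; see e.g.\ \cite{RS, CL, Fu}.
The auxiliary results of \cite{VW} on the convergence of moments play no role here and are not
reproved.

The proof follows the Stieltjes transform along the characteristics of a Burgers equation. This idea
is not new. Characteristics give the uniqueness in \cite{RS}, and they underlie the description of
$\mu_{sc,2\sqrt t}\boxplus\mu$ in \cite{Bi}. For type B they are computed in \cite{BNW, FG, EKS}.
The closest earlier argument is that of Huang and Landon \cite{HL}. They apply It\^o's formula along
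the characteristics of the $N$-particle initial data to prove local laws for type A, and they quote
the macroscopic limit theorem as an input. A random variant appears in \cite{SW}.

We use only characteristics that stay at distance at least $1$ from the real axis. These curves
are explicit, so they are available before any limit is known to exist. All transforms are bounded
along them, and their formulas reproduce the free convolutions. Two further observations handle the
jumps. First, $D_\alpha$ maps resolvent sums to products of resolvents, so that all three types lead
to the same equation (Section 2). Second, one stochastic Lyapunov function controls drift, diffusion
and jumps together (Section 3). No stochastic integrals have to be estimated, and the frozen cases
need no separate treatment. In Sections 4 and 5 we read off the limits. Apart from textbook facts on
martingales, ODEs and Stieltjes transforms, we use only Dynkin's formula and the analytic definition
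of $\boxplus$.

\section{The generators and a Burgers equation}

We refer to the situations of Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-D} as the cases (A), (B)
and (DB). We rescale the processes, and we attach two functions $V_{\rho,a}$ and $U_\rho$ of
$z\in H$ to each finite measure $\rho$ and each $a\ge0$, as follows:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{case}&Y_t&L&a_N&V_{\rho,a}&U_\rho\\ \hline
\text{(A)}&X_t/\sqrt N&\mathcal L^A/N&0&G_\rho&0\\
\text{(B)}&X_t/\sqrt{2N}&\mathcal L^B/(2N)&\nu/(2N)&G_{\rho_{even}}+a/z&0\\
\text{(DB)}&X_{t/2}/\sqrt N&\mathcal L^B/(2N)&\nu/(2N)&G_{\rho_{even}}+a/z&G_{\rho_{odd}}
\end{array}$$
In case (B) we admit only measures on $[0,\infty[$. Then in all cases the pair
$(V_{\rho,a},U_\rho)$ determines $\rho$ for given $a$, by Stieltjes inversion. Moreover,
$\mu[Y_0]\to\mu$, and the $a_N$ converge to a limit $a_\infty$.

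Since $\mathcal L^A$ and $\mathcal L^B$ are homogeneous of degree $-2$, the generator of $(Y_t)$ is
$L$. We use this only through Dynkin's formula: if $u(t,y)$ is smooth and bounded with bounded
derivatives, and invariant in $y$ in the cases (A) and (B), then
\begin{equation}\label{dynkin}
u(t,Y_t)-\int_0^t(\partial_s+L)u(s,Y_s)\,ds\qquad\text{is a martingale.}
\end{equation}
For $u$ with compact support see Proposition 4.1.7 and Lemma 4.3.4 of \cite{EK}. The general case
follows by radial cutoffs and dominated convergence. Indeed, by Taylor's formula, $D_\alpha u$ extends
continuously to the hyperplane $\alpha\cdot y=0$ and satisfies
$|D_\alpha u|\le\|\nabla^2u\|_\infty$. For the solutions of (\ref{SDE-A}) and (\ref{SDE-B}),
(\ref{dynkin}) is just It\^o's formula or, for $\beta=\infty$, the chain rule.

For $y\in\mathbb R^N$ we abbreviate $V(y,z):=V_{\mu[y],a_N}(z)$ and $U(y,z):=U_{\mu[y]}(z)$. In the
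cases (A) and (B) these functions are invariant in $y$. The operator $L$ acts on $y$, and a prime on
a transform denotes $\partial_z$.

\begin{lemma}\label{lem-burgers}
For each $\eta>0$, uniformly in $y\in\mathbb R^N$ and $\Im z\ge\eta$,
\begin{equation}\label{burgers}
LV=-VV'-\frac{a_N^2}{z^3}+O(1/N),\qquad LU=-VU'+O(1/N).
\end{equation}
\end{lemma}

\begin{proof}
Let $|\Im z|\ge\eta$, $f(x):=1/(z-x)$, and $G:=G_{\mu[y]}(z)=\frac1N\sum_if(y_i)$. Then
$G'=-\frac1N\sum_if(y_i)^2$. From $f(\xi)-f(x)=(\xi-x)f(x)f(\xi)$ and $df/dx=f^2$ we get
$$f(\xi)-f(x)-(\xi-x)\frac{df}{dx}(x)=(\xi-x)^2f(x)^2f(\xi).$$
We take $x=y_i$ and $\xi=(\sigma_\alpha y)_i=y_i-(\alpha\cdot y)\alpha_i$ and sum over $i$. This gives
\begin{equation}\label{key}
D_\alpha G=\frac1N\sum_{i=1}^N\alpha_i^2\,f(y_i)^2f\bigl((\sigma_\alpha y)_i\bigr).
\end{equation}
The Laplacian contributes only $O(1/N)$ to $LG$. Hence, in case (A),
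$$LG=\frac1{N^2}\sum_{i\ne j}f(y_i)^2f(y_j)+O(1/N)=-GG'+O(1/N).$$

In the other cases let $G^e$ and $G^o$ be the Stieltjes transforms of the even and the odd part of
$\mu[y]$. Here (\ref{key}) yields
$$LG=\frac1{N^2}\sum_{i\ne j}f(y_i)^2\,\frac{f(y_j)+f(-y_j)}2
+\frac{a_N}N\sum_i2f(y_i)^2f(-y_i)+O(1/N).$$
Using $2zf(x)f(-x)=f(x)+f(-x)$ twice, we find
$$2f(x)^2f(-x)=\frac{f(x)^2}z+\frac{f(x)+f(-x)}{2z^2}.$$
As $V=G^e+a_N/z$, it follows that
$$LG=-VG'+a_NG^e/z^2+O(1/N).$$
As functions of $z$, $G^e$ and $V$ are odd and $G^o$ is even. Separating the parities, we obtain
$$LG^e=-V(G^e)'+a_NG^e/z^2+O(1/N),\qquad LG^o=-V(G^o)'+O(1/N).$$
With $G^e=V-a_N/z$ this becomes (\ref{burgers}).
\end{proof}

We next solve the characteristic equations of (\ref{burgers}). Fix $T>0$, and put
$\bar a:=\sup_Na_N$ and $r_0:=1+T(1+\bar a+T\bar a^2)$. For a probability measure $\rho$, a number
$a\in[0,\bar a]$, and $\Im w>r_0$, consider
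\begin{equation}\label{char}
\dot z_t=v_t,\qquad \dot v_t=-a^2/z_t^3,\qquad z_0=w,\qquad v_0=V_{\rho,a}(w).
\end{equation}
As long as $t\le T$ and $\Im z_t\ge1$, we have $|v_t|\le1+\bar a+T\bar a^2$. The solution therefore
exists on $[0,T]$ with
\begin{equation}\label{stay}
|z_t-w|\le r_0-1,\qquad \Im z_t>1,
\end{equation}
and it depends continuously on $(w,v_0,a)$, uniformly in $t$. Moreover,
$\frac d{dt}(z_tv_t)=v_t^2-a^2/z_t^2$ is constant, and $\frac d{dt}z_t^2=2z_tv_t$. With $g:=v_0-a/w$,
integration gives
\begin{equation}\label{explicit}
z_tv_t-a=g\Bigl(w+tg+\frac{2at}w\Bigr),\qquad z_t^2=(w+tg)\Bigl(w+tg+\frac{2at}w\Bigr).
\end{equation}

We write $(z_t^N,v_t^N)$ for the solution with $(\rho,a)=(\mu[Y_0],a_N)$. From now on, $(z_t,v_t)$
denotes the solution with $(\rho,a)=(\mu,a_\infty)$. Both are deterministic, and
$(z_t^N,v_t^N)\to(z_t,v_t)$ uniformly on $[0,T]$ for each $w$.

\section{A supermartingale and a general limit theorem}

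In this section $C$ denotes constants which depend only on $T$, $\bar a$ and $\inf_N\beta$. Fix $w$
with $\Im w>r_0$. We measure the deviation from the characteristic by
$$F(t,y):=\bigl(V(y,z_t^N)-v_t^N,\ U(y,z_t^N)-U(Y_0,w)\bigr)\in\mathbb C^2=\mathbb R^4.$$
Notice that $F(0,Y_0)=0$. The following estimate is the only one that we need.

\begin{proposition}\label{prop-main}
For all $N\ge2$ and $\epsilon>0$,
$$P\Bigl(\sup_{t\le T}|F(t,Y_t)|\ge\epsilon\Bigr)\le\frac C{\epsilon^4N^2}.$$
\end{proposition}

\begin{proof}
Let $F_1$ be the first complex component of $F$. By (\ref{burgers}) and (\ref{char}),
\begin{equation}\label{linear}
(\partial_t+L)F=-F_1\cdot(V',U')(y,z_t^N)+O(1/N).
\end{equation}
As $\Im z_t^N\ge1$, we have $|V'|\le1+\bar a$ and $|U'|\le1$. Thus
\begin{equation}\label{first-order}
|(\partial_t+L)F|\le C(|F|+1/N).
\end{equation}

We put $\varphi(p):=(|p|^2+1/N)^2$ for $p\in\mathbb R^4$ and $\Phi:=\varphi\circ F$. Then
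$$\nabla\varphi(p)=4(|p|^2+1/N)\,p,\qquad\|\nabla^2\varphi(p)\|\le12(|p|^2+1/N).$$
We claim that each of the operators $K=\partial_{y_i}^2$ and $K=D_\alpha$ which occur in $L$
satisfies
\begin{equation}\label{second-order}
|K\Phi-\nabla\varphi(F)\cdot KF|\le\frac C{N^2}\,(|F|^2+1/N).
\end{equation}
Up to a term which is independent of $y$, we have $F=\frac1N\sum_i\psi_t(y_i)$, where $\psi_t$ and
its derivative are bounded by $2$. For $K=\partial_{y_i}^2$, the difference in (\ref{second-order})
equals $\nabla^2\varphi(F)[\partial_{y_i}F,\partial_{y_i}F]$, and $|\partial_{y_i}F|\le2/N$. For
$K=D_\alpha$, by (\ref{def-D}), it equals
$$\frac{\varphi(F+h)-\varphi(F)-\nabla\varphi(F)\cdot h}{(\alpha\cdot y)^2}
\qquad\text{with}\quad h:=F(t,\sigma_\alpha y)-F(t,y).$$
The reflection $\sigma_\alpha$ moves at most two coordinates, each by at most
$\sqrt2\,|\alpha\cdot y|$. Hence $|h|\le CN^{-1}\min(1,|\alpha\cdot y|)$. In particular,
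$\|\nabla^2\varphi\|\le C(|F|^2+1/N)$ on the segment from $F$ to $F+h$, and Taylor's formula gives
(\ref{second-order}).

Now $L$ is a linear combination of the operators $K$ with nonnegative coefficients whose sum is at
most $CN$. Therefore (\ref{first-order}) and (\ref{second-order}) imply that
$$(\partial_t+L)\Phi\le C\,(|F|^2+1/N)\Bigl(|F|\,(|F|+1/N)+1/N\Bigr)\le C_1\Phi$$
with a constant $C_1$ of the same kind as $C$. By (\ref{dynkin}), the process
$(e^{-C_1t}\Phi(t,Y_t))_{t\le T}$ is a nonnegative supermartingale, and it starts in $N^{-2}$. As
$\Phi\ge|F|^4$, the maximal inequality for such supermartingales bounds the probability in question
by $e^{C_1T}\epsilon^{-4}N^{-2}$.
\end{proof}

\begin{theorem}\label{thm-general}
There is a weakly continuous family $(\lambda_t)_{t\ge0}$ of probability measures such that
$\mu[Y_t]\to\lambda_t$ almost surely and locally uniformly in $t$. For $t\le T$, the measure
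$\lambda_t$ is the only subprobability measure $\rho$ with
\begin{equation}\label{determine}
V_{\rho,a_\infty}(z_t)=v_t,\qquad U_\rho(z_t)=U_\mu(w)
\qquad\text{for all } w=r(1+\mathrm i),\ r>r_0.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t\le T$. By (\ref{stay}), $r\mapsto z_t$ is a nonconstant continuous curve in $H$. The identity
theorem thus shows that (\ref{determine}) has at most one solution $\rho$. Any solution has mass $1$.
Indeed, for $r\to\infty$ we have $z_tV_{\rho,a_\infty}(z_t)\to\rho(\mathbb R)+a_\infty$ by dominated
convergence, while $wg\to1$ and (\ref{explicit}) give $z_tv_t\to1+a_\infty$.

By Proposition \ref{prop-main} and the Borel-Cantelli lemma, almost surely
$$\sup_{s\le T}|F(s,Y_s)|\to0\qquad\text{for all } w=r(1+\mathrm i)\text{ with rational } r>r_0.$$
Fix such an outcome and a sequence $t_N\to t$ in $[0,T]$. By Helly's theorem, each subsequence of
$(\mu[Y_{t_N}])_N$ has a vague limit point $\rho$. The kernel $x\mapsto1/(z-x)$ vanishes at infinity,
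and all our transforms are uniformly Lipschitz on $\{\Im z\ge1\}$. We may hence pass to the limit in
$F(t_N,Y_{t_N})\to0$. This yields (\ref{determine}) for rational $r$, and for all $r>r_0$ by
continuity.

Thus (\ref{determine}) has exactly one solution $\lambda_t$, which is a deterministic probability
measure, and $\mu[Y_{t_N}]\to\lambda_t$ weakly. As this holds for all $t\le T$ and all sequences
$t_N\to t$, the limit is continuous and the convergence is uniform on $[0,T]$. Finally, we let $T$
run through $\mathbb N$.
\end{proof}

\section{The semicircle and Marchenko-Pastur laws}

It remains to identify $\lambda_t$. We recall the analytic description of $\boxplus$ from Section 5
of \cite{BV}. Let $\rho,\pi\in M^1(\mathbb R)$, and consider a cone $\{|\Re\zeta|<c\,\Im\zeta\}$.
For large $|\zeta|$ in this cone, $G_\rho$ is injective, and $\zeta G_\rho(\zeta)\to1$. The R-transform
$R_\rho(q):=G_\rho^{-1}(q)-1/q$ is defined whenever $1/q$ is large in such a cone, and there
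$R_{\rho\boxplus\pi}=R_\rho+R_\pi$. For $q=G_\rho(\zeta)$ this means that
\begin{equation}\label{free}
G_{\rho\boxplus\pi}\bigl(\zeta+R_\pi(G_\rho(\zeta))\bigr)=G_\rho(\zeta)
\end{equation}
for all sufficiently large $\zeta$ with $|\Re\zeta|\le\Im\zeta$.
In the following two proofs we fix $t\le T$ and take $w=r(1+\mathrm i)$ with $r$ large.

\begin{proof}[Proof of Theorem \ref{thm-A}]
Here $a_\infty=0$, so that $v_t=g=G_\mu(w)$ and $z_t=w+tg$. By (\ref{determine}) and (\ref{free}),
$$G_{\lambda_t}(w+tg)=g=G_{\mu\boxplus\mu_{sc,2\sqrt t}}(w+tg).$$
The identity theorem gives $\lambda_t=\mu_{sc,2\sqrt t}\boxplus\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
We show that in both cases (B) and (DB),
\begin{equation}\label{square}
\lambda_t^2=\mu_{MP,\nu_0,t}\boxplus\tau^2\qquad\text{with}\quad
\tau:=\mu_{sc,2\sqrt t}\boxplus\mu_{even}.
\end{equation}
Here $2a_\infty=\nu_0$ and $g=G_{\mu_{even}}(w)$. Put $b:=w+tg$ and $q:=g/b$. Every measure $\rho$
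satisfies $G_{\rho^2}(z^2)=G_{\rho_{even}}(z)/z$. Hence, by (\ref{determine}) and (\ref{explicit}),
$$G_{\lambda_t^2}(z_t^2)=\frac{z_tv_t-a_\infty}{z_t^2}=q.$$

On the other hand, $G_\tau(b)=g$ by (\ref{free}). As $\boxplus$ commutes with the reflection, $\tau$
is even, and thus $G_{\tau^2}(b^2)=q$. Since $1-tq=w/b$, the second formula in (\ref{explicit}) reads
$$z_t^2=b^2+\frac{\nu_0t}{1-tq}=b^2+R_{\mu_{MP,\nu_0,t}}(q).$$
Both $b^2$ and $z_t^2$ are asymptotic to $2\mathrm ir^2$. We may therefore apply (\ref{free}) with
$\zeta=b^2$ and obtain
$$G_{\mu_{MP,\nu_0,t}\boxplus\tau^2}(z_t^2)=q.$$
The identity theorem now gives (\ref{square}). In case (B), $\lambda_t$ lives on $[0,\infty[$ and is
thus the square root of this measure.
\end{proof}

\section{The limits for Dunkl processes of type B}

\begin{proof}[Proof of Theorem \ref{thm-D}]
By Theorem \ref{thm-general}, the measures $\mu[X_t/\sqrt N]=\mu[Y_{2t}]$ converge to
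$\mu_t:=\lambda_{2t}$ in the stated sense, and (\ref{square}) is the formula for $\mu_t^2$.

We next derive the PDEs. Fix $z\in H$, apply (\ref{dynkin}) to $V(\cdot,z)$ and $U(\cdot,z)$, and take
expectations. By Lemma \ref{lem-burgers} and dominated convergence, the functions
$\mathcal V(t,z):=V_{\lambda_t,a_\infty}(z)$ and $\mathcal U(t,z):=U_{\lambda_t}(z)$ satisfy the
integrated form of
\begin{equation}\label{pde}
\partial_t\mathcal V=-\mathcal V\mathcal V'-a_\infty^2/z^3,\qquad
\partial_t\mathcal U=-\mathcal V\mathcal U'.
\end{equation}
The right hand sides are continuous in $(t,z)$, so this is a $C^1$-solution. Under the substitution
$$\mathcal V(2t,z)=G^{even}(t,z)+\frac{\nu_0}{2z},\qquad \mathcal U(2t,z)=G^{odd}(t,z),$$
the system (\ref{pde}) is equivalent to (\ref{pde-intro}).

For the uniqueness, let $(\rho_t)_{t\ge0}$ be any family in $M^1(\mathbb R)$ with $\rho_0=\mu$ whose
transforms $\mathcal V,\mathcal U$ form a $C^1$-solution of (\ref{pde}). As in (\ref{linear}), the
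function
$$\mathcal F(t):=\bigl(\mathcal V(t,z_t)-v_t,\ \mathcal U(t,z_t)-U_\mu(w)\bigr)$$
solves the linear ODE $\dot{\mathcal F}=-\mathcal F_1\cdot(\mathcal V',\mathcal U')(t,z_t)$ with
$\mathcal F(0)=0$. Hence $\mathcal F=0$. This means that $\rho_t$ satisfies (\ref{determine}), and so
$\rho_t=\lambda_t$.
\end{proof}

\begin{remark}
Along the curves $t\mapsto z_{2t}$, the function $G^{odd}$ is constant. The same holds for
$G^{even}\cdot(G^{even}+\nu_0/z)$, which is the conserved quantity $v^2-a_\infty^2/z^2$ of
(\ref{char}). This explains why, in Lemma 7.5 of \cite{VW}, the first expression is a function of the
second one which does not depend on $t$.
\end{remark}

\end{document}
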